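\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Einstein geometry of dispersionless Hirota type equations\\ and the symplectic Monge-Amp\`ere property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, in every dimension $n\ge4$, the non-degenerate Hirota type equations whose characteristic conformal structure is conformally Einstein on every solution. All of them are of Monge-Amp\`ere type. For $n\ge5$ they are the linear equation, $\lfloor n/4\rfloor$ generalisations of the second heavenly equation and, for even $n$, the complex Monge-Amp\`ere equation.

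In 4D we prove that vanishing of the Bach tensor already forces the equation to be one of the six integrable equations. This strengthens the theorem of Ferapontov, Kruglikov and Novikov, which assumes self-duality, and the proof needs no computer algebra. We also show that the same curvature conditions imply the Monge-Amp\`ere property for arbitrary non-degenerate second-order PDEs.
\end{abstract}

\tableofcontents

\section{Introduction and the main results}

\subsection{Dispersionless Hirota type equations}

Consider a function $u$ of $n\ge4$ variables $x^1,\dots,x^n$ with Hessian matrix $U=(u_{\alpha\beta})$. We study equations of dispersionless Hirota type,
\begin{equation}\label{H}
F(U)=0.
\end{equation}
Everything is local and holomorphic, unless real equations are mentioned explicitly. Define the symmetric matrix $F^{\alpha\beta}$ by $dF=F^{\alpha\beta}du_{\alpha\beta}$, with summation over repeated indices. We assume that (\ref{H}) is {\it non-degenerate}: $\det F^{\alpha\beta}\neq0$ on the hypersurface $X=\{F=0\}$. The inverse of this matrix equips each solution with the {\it characteristic conformal structure} $[g]$. The same definitions apply to general second-order equations,
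\begin{equation}\label{G}
F(x,u,Du,D^2u)=0.
\end{equation}

\subsection{Equivalence group}\label{sec:Sp}

Symmetric matrices form a chart of the Lagrangian Grassmannian $\Lambda$. We classify germs of hypersurfaces $X\subset\Lambda$ up to the action of $\Sp(2n,\C)$. An element of this group that takes one point of the chart to another is a composition of maps
\begin{equation}\label{Sp}
U\mapsto U+S,\qquad U\mapsto N^tUN,\qquad U\mapsto U(1+BU)^{-1},
\end{equation}
where $S,B$ are symmetric and $N$ is invertible. These maps are induced by the addition of a quadratic form to $u$, by a linear change of $x$, and by the contact transformation $\tilde x=x+B\,Du$, $D\tilde u=Du$. They take solutions to solutions and preserve $[g]$.

\subsection{Symplectic Monge-Amp\`ere equations}

Equation (\ref{H}) is a {\it symplectic Monge-Amp\`ere equation} if $F$ can be chosen as a linear combination of minors of $U$ of orders $0,\dots,n$. We always make this choice. It is unique up to a constant factor, since hyperplane sections of $\Lambda$ in the Pl\"ucker embedding are reduced and irreducible. Equation (\ref{G}) is of Monge-Amp\`ere type if it has the same form with coefficients depending on $x,u,Du$.

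For a symplectic Monge-Amp\`ere equation we define the {\it canonical metric} $g\in[g]$ by
\begin{equation}\label{can}
\sqrt{\det g}\;g^{\alpha\beta}=F^{\alpha\beta},\qquad\text{that is,}\qquad
g^{\alpha\beta}=(\det F^{\gamma\delta})^{-\frac1{n-2}}F^{\alpha\beta}.
\end{equation}
Up to a constant factor it is invariant under the equivalence group. This is clear for the first two maps (\ref{Sp}). For the third put $M=1+BU=\partial\tilde x/\partial x$. Then $F(U)=\det M\cdot\tilde F(\tilde U)$ and $d\tilde U=M^{-t}dU\,M^{-1}$, so on $X$ the matrix $F^{\alpha\beta}$ transforms as a tensor density of weight one.

Cofactor matrices of Jacobians are divergence-free, hence $\partial_\alpha F^{\alpha\beta}=0$. Thus {\it the coordinates $x^\alpha$ are harmonic for the canonical metric}.

\subsection{Integrability, self-duality and Einstein metrics}\label{sec:known}

Doubrov and Ferapontov \cite{DF} found that the integrable non-degenerate symplectic Monge-Amp\`ere equations in 4D have six normal forms:
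\begin{enumerate}
\item $u_{11}-u_{22}-u_{33}-u_{44}=0$ (linear);
\item $u_{13}+u_{24}+u_{11}u_{22}-u_{12}^2=0$ (second heavenly);
\item $u_{13}-u_{12}u_{44}+u_{14}u_{24}=0$ (modified heavenly);
\item $u_{13}u_{24}-u_{14}u_{23}-1=0$ (first heavenly);
\item $u_{11}+u_{22}+u_{13}u_{24}-u_{14}u_{23}=0$ (Husain);
\item $c_1u_{12}u_{34}+c_2u_{13}u_{24}+c_3u_{14}u_{23}=0$, where $c_1+c_2+c_3=0$, $c_i\ne0$ (general heavenly).
\end{enumerate}
They have dispersionless Lax pairs, and $[g]$ is self-dual on each of their solutions, for a suitable orientation \cite{DF,FK}. They describe self-dual Ricci-flat metrics, see e.g.\ \cite{Pl,MS}.

Ferapontov, Kruglikov and Novikov \cite{FKN} proved that no other equation (\ref{H}) in 4D is integrable by the method of hydrodynamic reductions, or has self-dual $[g]$ on every solution. The main step, which is the Monge-Amp\`ere property, was established by computer algebra and then extended to integrable equations in higher dimensions. Berjawi, Ferapontov, Kruglikov and Novikov \cite{BFKN} later showed, again by computer, that self-duality implies the Monge-Amp\`ere property for all 4D equations (\ref{G}), and that freezing the 1-jet of $u$ yields one of the six equations. By the theorem of Calderbank and Kruglikov \cite{CK}, self-duality is equivalent to the existence of a nontrivial dispersionless Lax pair.

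We replace self-duality by two other conditions. The first is the vanishing of the Bach tensor in 4D, which holds for all self-dual and all conformally Einstein metrics \cite{Besse}. The second is that $[g]$ be locally conformally Einstein. It makes sense in every dimension, and we assume nothing about the way in which the conformal factor depends on the solution.

In higher dimensions the second condition has known nonlinear examples. One is the complex Monge-Amp\`ere equation for Ricci-flat K\"ahler metrics. Another is Dunajski's equation for Ricci-flat null-K\"ahler metrics in dimension $4r$ \cite[Section 3.2]{Dun}. To our knowledge, the problem of finding all such equations has not been treated before.

\subsection{Summary of results}

\begin{theorem}\label{T1}
For a non-degenerate equation (\ref{H}) in 4D the following are equivalent:
\begin{itemize}
\item[(a)] $[g]$ is Bach-flat on every solution;
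\item[(b)] $[g]$ is conformally Einstein on every solution;
\item[(c)] the equation is of symplectic Monge-Amp\`ere type, and its canonical metric is Ricci-flat on every solution;
\item[(d)] $[g]$ is self-dual on every solution;
\item[(e)] the equation is $\Sp(8,\C)$-equivalent to one of the six normal forms of Section \ref{sec:known}.
\end{itemize}
\end{theorem}

The implication $(d)\Rightarrow(e)$ is due to \cite{FKN}, where these two conditions are also shown to be equivalent to integrability. The new statement is that $(a)$ or $(b)$ suffices. In higher dimensions we also obtain a complete list.

\begin{theorem}\label{T2}
For a non-degenerate equation (\ref{H}) in dimension $n\ge5$ the following are equivalent:
\begin{itemize}
\item[(a)] $[g]$ is conformally Einstein on every solution;
\item[(b)] the equation is of symplectic Monge-Amp\`ere type, and its canonical metric is Ricci-flat on every solution;
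\item[(c)] the equation is $\Sp(2n,\C)$-equivalent either to
\begin{equation}\label{CY}
\det\,(u_{x^iy^j})_{i,j=1}^{n/2}=1\qquad(n\text{ even}),
\end{equation}
or to one of the equations
\begin{equation}\label{NK}
2\sum_{i=1}^{2r}u_{x^iy^i}+\sum_{j=1}^{n-4r}u_{z^jz^j}
+\tfrac12\,\omega^{im}\omega^{jq}\,u_{y^iy^j}u_{y^my^q}=0,\qquad 0\le r\le n/4,
\end{equation}
where $(\omega^{ij})$ is the standard symplectic $2r\times2r$ matrix.
\end{itemize}
These equations are pairwise non-equivalent.
\end{theorem}

Equation (\ref{CY}) is the complexified Calabi-Yau equation. Equation (\ref{NK}) is linear for $r=0$, and otherwise it is the equation of \cite{Dun} with a transverse Laplacian added. Our claim is the completeness of this list. In 5D, for instance, the only non-linearisable case is $u_{13}+u_{24}+u_{55}+u_{11}u_{22}-u_{12}^2=0$.

\begin{theorem}\label{T3}
Let (\ref{G}) be a non-degenerate equation in dimension $n\ge4$. Suppose that $[g]$ is conformally Einstein on every solution, or that $n=4$ and $[g]$ is Bach-flat on every solution. Then (\ref{G}) is of Monge-Amp\`ere type. Moreover, for any constant values of $x,u,Du$ it becomes an equation equivalent to one of those in Theorem \ref{T1}(e) or Theorem \ref{T2}(c).
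\end{theorem}

Already in 4D this covers strictly more equations than \cite[Theorem 1]{BFKN}. For example, $u_{13}u_{24}-u_{14}u_{23}=e^u$ has a K\"ahler-Einstein metric in $[g]$ on every solution. Among these metrics is the product of two surfaces of equal nonzero constant curvature, which is not self-dual for either orientation.

The first part of our last result was proved for $n=4$ in \cite{FKN}.

\begin{theorem}\label{T4}
Let (\ref{H}) be a non-degenerate equation in dimension $n\ge4$.
\begin{itemize}
\item[(i)] It is linearisable by $\Sp(2n,\C)$ if and only if $[g]$ is flat on every solution.
\item[(ii)] Suppose that it is real-analytic and that $[g]$ is conformally Einstein on every real solution. If $[g]$ is Lorentzian, the equation is linearisable by $\Sp(2n,\R)$. If $[g]$ is Riemannian and $n\ge5$, then up to $\Sp(2n,\R)$ and $u\mapsto-u$ it is the Laplace equation or the complex Monge-Amp\`ere equation $\det(u_{z^i\bar z^j})=1$.
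\end{itemize}
\end{theorem}

The proofs test the curvature conditions on superpositions of small plane waves, in the spirit of the perturbative approach to integrability of Zakharov and Schulman \cite{ZS}. One wave gives the Monge-Amp\`ere property. Two waves give an algebraic identity for a tensor $w$ of Weyl type attached to each point of $X$. The identity shows that $w$ at a single point determines the equation, and it can be solved using the contact geometry of the variety of null planes.

\section{Invariants of symplectic Monge-Amp\`ere equations}

We write $F''$ and $F'''$ for the second and third derivatives of $F$, viewed as multilinear forms on symmetric matrices, and $kk$ for the rank one matrix $(k_\alpha k_\beta)$. A covector $k$ is {\it null} if $F^{\alpha\beta}k_\alpha k_\beta=0$. A {\it null plane} is a two-dimensional space of null covectors.

\subsection{Complete exceptionality}

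We use the following known criterion. It goes back to Boillat \cite{Boi}, see also \cite{GMM}; for arbitrary $n$ it is \cite[Theorem 2]{FKN}.

\begin{proposition}\label{crit}
A non-degenerate equation (\ref{H}) is of symplectic Monge-Amp\`ere type if and only if $F''(kk,kk)=0$ at every point of $X$ and for every null $k$.
\end{proposition}

To compare this with the formulation in \cite{FKN}, note that the condition does not depend on the defining function of $X$. Number the variables from $0$ and write the equation as $u_{00}=\psi$. Put $\partial_s=\sum_i k_i\,\partial/\partial u_{0i}$ and $\partial_t=\sum_{i\le j}k_ik_j\,\partial/\partial u_{ij}$, where $i,j\ge1$. The condition says that $\psi_{ss}k_0^2+2\psi_{st}k_0+\psi_{tt}$ is divisible by $k_0^2-\psi_sk_0-\psi_t$, that is,
$$
\psi_s\psi_{ss}+2\psi_{st}=0,\qquad \psi_t\psi_{ss}+\psi_{tt}=0.
$$
The coefficients of these two polynomials in the $k_i$ are the relations of \cite[Section 2.2]{FKN}.

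\subsection{Normalisation and the tensor $w$}\label{sec:w}

The first two maps (\ref{Sp}) move any point of $X$ to $U=0$ and give $F=\tr U+O(U^2)$. We then identify vectors with covectors using the flat metric $\delta$, and write $k\cdot l$ for the scalar product and $k^2$ for $k\cdot k$.

Let $F$ be a combination of minors. Its quadratic part consists of $2\times2$ minors, so at $U=0$ we have $F''(kk,ll)=R(k,l,k,l)$ for a unique algebraic curvature tensor $R$. Replacing $F$ by $\det(1+BU)\,F(U(1+BU)^{-1})$ adds $\tr(BU)\tr U-\tr(UBU)$ to the quadratic part. This adds to $R$ the Kulkarni-Nomizu product
\begin{equation}\label{KN}
(B\wedge\delta)(k,l,k,l)=B(k,k)\,l^2+B(l,l)\,k^2-2B(k,l)\,k\cdot l .
\end{equation}
Exactly one choice of $B$ makes $R$ totally trace-free. We then call the equation {\it normalised} and write, at $U=0$,
\begin{equation}\label{norm}
F''(kk,ll)=w(k,l,k,l),\qquad F'''(kk,ll,pp)=C(k,l,p).
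\end{equation}
Here $w$ is an algebraic Weyl tensor. Normalisation is preserved by $\mathbf O(n,\C)$, and by the scaling $F\mapsto c^{-1}F(cU)$, which multiplies $w$ by $c$.

Let $Y\subset\mathbb P(\bigwedge^2\C^n)$ be the variety of null planes. The formula
\begin{equation}\label{f}
f(k\wedge l)=F''(kk,ll),\qquad\langle k,l\rangle\in Y,
\end{equation}
defines a section $f$ of $\mathcal O_Y(2)$. Since (\ref{KN}) vanishes on null planes, $f$ can be computed without normalising. Up to a factor, it is an invariant of a point of $X$ under the equivalence group. It determines $w$, because Weyl tensors form an irreducible $\mathbf O(n,\C)$-module on which the map $w\mapsto f$ is nonzero.

Finally, define symmetric operators $h_k$ by
$$
h_k(p,q)=(h_kp)\cdot q=w(k,p,k,q).
$$
They satisfy $h_kk=0$ and $\tr h_k=0$. For null $k\ne0$ the operator $h_k$ maps $\C^n$ to $k^\perp$ and kills $k$. The traces of its powers can therefore be computed on $k^\perp/k$.

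\section{Curvature conditions on formal solutions}

\subsection{Admissible equations}\label{sec:adm}

Let $P$ be the Schouten tensor of $g$, and let the subscript $\circ$ denote the trace-free part. The metric $\sigma^{-2}g$ is Einstein if and only if
\begin{equation}\label{AE}
(\nabla^2\sigma)_\circ+\tfrac1{n-2}\,\sigma\Ric_\circ=0 .
\end{equation}
By \cite{BEG}, this equation is equivalent to the closed linear system
$$
\nabla_\alpha\sigma=\mu_\alpha,\qquad
\nabla_\alpha\mu_\beta=-P_{\alpha\beta}\sigma-g_{\alpha\beta}\tau,\qquad
\nabla_\alpha\tau=P_\alpha^{\ \beta}\mu_\beta .
$$
A formal power series solution is determined recursively by the value $v\in\C^{n+2}$ of $(\sigma,\mu,\tau)$ at the base point. The compatibility conditions take the form $\mathcal M(g)v=0$. The matrix $\mathcal M(g)$ has $n+2$ columns and countably many rows, and its entries are universal polynomials in the Taylor coefficients of $g$ and $g^{-1}$. So (\ref{AE}) has a nonzero formal solution if and only if all minors of $\mathcal M(g)$ of order $n+2$ vanish. This property depends only on $[g]$.

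Call an equation {\it admissible} if these minors vanish on every solution, or if $n=4$ and the Bach tensor vanishes on every solution. Admissibility follows from each of the curvature hypotheses in Theorems \ref{T1}--\ref{T3}, and is invariant under the equivalence group.

Write the equation in evolutionary form. On solutions, each minor, and each Taylor coefficient of the Bach tensor, becomes a holomorphic function of finitely many derivatives of the Cauchy data. By the Cauchy-Kovalevskaya theorem, admissibility means that the relevant functions vanish identically.

In particular, if $F=\tr U+O(U^2)$, they vanish on formal solutions
$$
u=\epsilon u^{(1)}+\epsilon^2u^{(2)}+\dots\in\C[[x,\epsilon]].
$$
Any solution modulo $\epsilon^m$ extends to such a series, because the flat Laplacian $\Delta$ is surjective on $\C[[x]]$. In the Einstein case $\mathcal M(g)$ then has a nonzero kernel over the field $\C((\epsilon))$. Multiplying a kernel vector by a suitable power of $\epsilon$, we obtain a solution of (\ref{AE}) of the form
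\begin{equation}\label{sig}
\sigma=\sigma_0+\epsilon\sigma_1+\dots\in\C[[x,\epsilon]],\qquad\sigma_0\neq0.
\end{equation}

The next lemma eliminates the unknown conformal factor. A {\it frequency} of a finite sum $\sum q_\xi(x)e^{\xi\cdot x}$ with polynomial coefficients is a covector $\xi$ with $q_\xi\ne0$.

\begin{lemma}\label{L}
Let $g=\delta+\epsilon g_1+\epsilon^2g_2+\dots$ be a formal metric, and let $j=1$ or $2$. Suppose that $g_1,\dots,g_j$ are finite sums of exponentials with constant coefficients, and that
$$
\Ric=\epsilon^j\sum_\xi R_\xi\,e^{\xi\cdot x}+O(\epsilon^{j+1}).
$$
Suppose also that (\ref{AE}) has a solution (\ref{sig}), or that $n=4$ and $g$ is Bach-flat. Let $\xi\ne0$, and if $j=2$ assume that $\xi$ is not a frequency of $g_1$. Then
$$
\tr R_\xi=0\quad\text{if }\ \xi^2=0,\qquad\qquad
R_\xi\in\langle\xi\xi,\delta\rangle\quad\text{if }\ \xi^2\ne0 .
$$
\end{lemma}

\pf The Bach tensor is $\nabla^\gamma\nabla_\gamma P_{\alpha\beta}-\nabla^\gamma\nabla_\alpha P_{\beta\gamma}$ plus a contraction of $P$ with the Weyl tensor. The last term is $O(\epsilon^{j+1})$. Since $\nabla^\gamma P_{\beta\gamma}=\nabla_\beta\tr P$, Bach-flatness gives $\xi^2P_\xi=(\tr P_\xi)\,\xi\xi$ for the leading coefficient of $P$. Both claims follow in this case.

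Now consider (\ref{AE}). We have $(\nabla^2\sigma)_\circ=\mathcal D\sigma+\epsilon L_1\sigma+\epsilon^2L_2\sigma+\dots$, where $\mathcal D$ is the flat trace-free Hessian. The operators $L_1,\dots,L_j$ have no terms of order zero. Their coefficients are constant linear combinations of exponentials, and the frequencies of $L_1$ are among those of $g_1$.

Since $\partial^\alpha(\mathcal D\phi)_{\alpha\beta}=\frac{n-1}n\partial_\beta\Delta\phi$, all third derivatives of $\phi$ are linear combinations of first derivatives of $\mathcal D\phi$. Hence $\sigma_0$ is a nonzero polynomial, say of degree $d$, and $\sigma_1,\dots,\sigma_j$ are finite sums of exponentials with polynomial coefficients. For $\eta\neq0$ and a polynomial $q$,
\begin{equation}\label{top}
\mathcal D(q\,e^{\eta\cdot x})=\bigl(q\,(\eta\eta)_\circ+\text{terms of lower degree}\bigr)e^{\eta\cdot x},\qquad(\eta\eta)_\circ\ne0 .
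\end{equation}

The polynomial coefficients of $L_i\sigma_0$, $i\le j$, have degree less than $d$ (so they vanish if $d=0$). If $j=2$, then $\mathcal D\sigma_1=-L_1\sigma_0$. By (\ref{top}), the coefficients of $\sigma_1$ at nonzero frequencies also have degree less than $d$. So does the coefficient of $e^{\xi\cdot x}$ in $L_1\sigma_1$, because $\xi$ is not a frequency of $g_1$.

Thus for both values of $j$ the coefficient of $e^{\xi\cdot x}$ in $\mathcal D\sigma_j$ equals $-\sigma_0(R_\xi)_\circ/(n-2)$ modulo terms of degree less than $d$. Comparison with (\ref{top}) gives $R_\xi=\mu\,\xi\xi+\nu\delta$ for some constants $\mu,\nu$. If $\xi^2=0$, the contracted Bianchi identity
\begin{equation}\label{Bi}
R_\xi\,\xi=\tfrac12(\tr R_\xi)\,\xi
\end{equation}
gives $\nu=n\nu/2$. Hence $\nu=0$ and $\tr R_\xi=0$. \qed

\subsection{One wave: the Monge-Amp\`ere property}

\begin{proposition}\label{P1}
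An admissible equation (\ref{H}) is of symplectic Monge-Amp\`ere type.
\end{proposition}

\pf Move an arbitrary point of $X$ to the origin, with $F=\tr U+O(U^2)$. For a null $k\neq0$ take a formal solution $u=\epsilon e^{k\cdot x}+O(\epsilon^2)$. The metric inverse to $F^{\alpha\beta}$ is $\delta-\epsilon h\,e^{k\cdot x}+O(\epsilon^2)$, where $h(p,p)=F''(kk,pp)$. The linearised scalar curvature of $\delta+\epsilon g_1$ is $\partial^\alpha\partial^\beta(g_1)_{\alpha\beta}-\Delta\tr g_1$, which here equals $-h(k,k)e^{k\cdot x}$. Lemma \ref{L} with $j=1$ gives $F''(kk,kk)=0$, and Proposition \ref{crit} applies. \qed

\subsection{Two waves: the main identity}

For null covectors $k,l$ we use the abbreviations
$$
s=k\cdot l,\qquad A=w(k,l,k,l),\qquad a=h_kl,\qquad b=h_lk .
$$
Note that $a\cdot k=b\cdot l=0$ and $a\cdot l=b\cdot k=A$. Put
\begin{equation}\label{Phi}
\begin{split}
\Phi(k,l,p)={}&A\,w(k,p,l,p)+(a\cdot p)(b\cdot p)+s\,(h_kp)\cdot(h_lp)\\
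&-(l\cdot p)\,h_k(b,p)-(k\cdot p)\,h_l(a,p)+\tfrac12(k\cdot p)(l\cdot p)\tr(h_kh_l).
\end{split}
\end{equation}

\begin{proposition}\label{P2}
A normalised admissible equation satisfies
\begin{equation}\label{main}
(k\cdot l)\,C(k,l,p)=\Phi(k,l,p)\qquad\text{for all null }k,l,p.
\end{equation}
In particular,
\begin{equation}\label{tr}
\tr h_k^2=0\qquad\text{for all null }k.
\end{equation}
The canonical metric of an admissible equation (\ref{H}) is Ricci-flat on every solution.
\end{proposition}

\pf We work with the canonical metric. For constant $p$ the function $\phi=p\cdot x$ is harmonic, so Bochner's formula reads
\begin{equation}\label{Bo}
\Ric^{\alpha\beta}p_\alpha p_\beta=\tfrac12\,g^{\gamma\delta}\partial_\gamma\partial_\delta\bigl(g^{\alpha\beta}p_\alpha p_\beta\bigr)-\langle\nabla^2\phi,\nabla^2\phi\rangle .
\end{equation}
Let $k,l$ be null with $s\ne0$. Put $\xi=k+l$, so that $\xi^2=2s$. There is a formal solution
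\begin{equation}\label{two}
u=\epsilon\,(e^{k\cdot x}+e^{l\cdot x})-\epsilon^2\frac{A}{2s}\,e^{\xi\cdot x}+O(\epsilon^3).
\end{equation}
As $h_k$ and $h_l$ are trace-free, $\det F^{\alpha\beta}=1+O(\epsilon^2)$ and $g_1=-h_ke^{k\cdot x}-h_le^{l\cdot x}$. By (\ref{Bo}), $\Ric=O(\epsilon^2)$.

Let $p$ be null. Then $F^{\alpha\beta}p_\alpha p_\beta=O(\epsilon)$, so the determinant in (\ref{can}) does not affect $g^{\alpha\beta}p_\alpha p_\beta$ modulo $\epsilon^3$. Also $C(k,k,p)=C(l,l,p)=0$, since minors are affine along rank one directions. Therefore
$$
g^{\alpha\beta}p_\alpha p_\beta=\epsilon\bigl(h_k(p,p)e^{k\cdot x}+h_l(p,p)e^{l\cdot x}\bigr)
+\epsilon^2\Bigl(C(k,l,p)-\frac A{2s}h_\xi(p,p)\Bigr)e^{\xi\cdot x}+O(\epsilon^3).
$$
The coefficient of $\epsilon^2e^{\xi\cdot x}$ in the first term on the right of (\ref{Bo}) is thus
$$
s\,C(k,l,p)+\tfrac A2\bigl(h_k+h_l-h_\xi\bigr)(p,p)=s\,C(k,l,p)-A\,w(k,p,l,p).
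$$
The linearised Christoffel symbols give
$$
\nabla^2\phi=\tfrac\epsilon2\bigl(G_ke^{k\cdot x}+G_le^{l\cdot x}\bigr)+O(\epsilon^2),\qquad
G_k=k\otimes h_kp+h_kp\otimes k-(k\cdot p)\,h_k .
$$
The second term of (\ref{Bo}) therefore contributes $-\frac12\langle G_k,G_l\rangle$. On expansion, $\frac12\langle G_k,G_l\rangle$ is the sum of the last five terms of (\ref{Phi}). Hence
$$
R_\xi(p,p)=E(k,l,p):=s\,C(k,l,p)-\Phi(k,l,p).
$$

By Lemma \ref{L} with $j=2$, the polynomial $E$ vanishes whenever $s\ne0$ and $(k+l)\cdot p=0$. But $E$ is homogeneous of degree three in $l$, and for generic null $k,l,p$ we can achieve $(k+l)\cdot p=0$ by rescaling $l$. The null cone is irreducible, so $E$ vanishes for all null $k,l,p$. This is (\ref{main}). For $l=k$ it reduces to $(k\cdot p)^2\tr h_k^2=0$, which gives (\ref{tr}).

It remains to prove Ricci-flatness. Fourth derivatives of $u$ enter (\ref{Bo}) only through $F^{\gamma\delta}u_{\gamma\delta\alpha\beta}$. By the twice differentiated equation, these expressions are quadratic in third derivatives. So on solutions $\Ric=\mathcal R_U(T,T)$, where $T=D^3u$ and $\mathcal R_U$ is a symmetric bilinear map depending on $U\in X$. By invariance of the canonical metric it suffices to consider the point $U=0$ of a normalised equation. There $T$ is trace-free.

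For the solution (\ref{two}) we get $R_\xi=2\mathcal R_0(k^{\otimes3},l^{\otimes3})$. As $E=0$, this tensor is a multiple of $\delta$, and it vanishes by (\ref{Bi}). By continuity $\mathcal R_0(k^{\otimes3},l^{\otimes3})=0$ for all null $k,l$. Cubes of null covectors span the trace-free symmetric 3-tensors, so $\Ric=0$. \qed

\subsection{Rigidity}

\begin{proposition}\label{P3}
Two normalised admissible equations with the same tensor $w$ coincide. In particular, $w=0$ only for the equation $\tr U=0$.
\end{proposition}

\pf Write $U=V+\varphi\cdot1$ with $\tr V=0$. A normalised hypersurface is the graph of
$$
\varphi(V)=-\tfrac1{2n}F''(V,V)-\tfrac1{6n}F'''(V,V,V)+O(V^4).
$$
There are no other cubic terms, because $F''(1,\cdot)=0$. The matrices $kk$ with null $k$ span the trace-free matrices, so (\ref{main}) determines the cubic term from $w$. More precisely, fix a linear left inverse of the injective map $F'''|_{\tr V=0}\mapsto(k\cdot l)\,C(k,l,p)$. Applying it to $\Phi$ expresses the cubic term as a fixed quadratic polynomial in $w$.

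Next, the normalising transformation can be read off from the 2-jet of $X$. Its first two steps depend only on the 1-jet. After them, the 2-jet gives $R(k,l,k,l)$ for null $k,l$. These values determine $R$ linearly: if they vanish, then $f=0$, so $R=B\wedge\delta$, and then $B=0$ by (\ref{KN}). Using a linear left inverse again, we can choose the normalising transformation and $w$ as holomorphic functions of the 2-jet, near the common 2-jet of our two hypersurfaces.

Both equations are admissible at all their points. At a point near the origin we may thus normalise, recover the 3-jet from $w$, and transform back. This shows that both graphs satisfy one and the same holomorphic system
$$
D^3\varphi=\Psi(V,\varphi,D\varphi,D^2\varphi).
$$
They have the same 2-jet at $V=0$. By uniqueness for ODEs along lines through the origin, they coincide. \qed

\section{Classification of Hirota type equations}

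By Proposition \ref{P3} we need to find all possible $f$, up to $\mathbf O(n,\C)$ and scaling, and to realise each of them by an admissible equation.

\subsection{Dimension four: proof of Theorem \ref{T1}}

The implications $(c)\Rightarrow(b)\Rightarrow(a)$ and $(d)\Rightarrow(a)$ are standard, and $(e)\Rightarrow(d)$ is known \cite{DF,FK}. Propositions \ref{P1} and \ref{P2} give $(a)\Rightarrow(c)$. We prove $(a)\Rightarrow(e)$.

For $n=4$ the variety $Y$ consists of two conics, and $f$ is a pair of binary quartics $f_+,f_-$. The group $\mathbf{SO}(4,\C)$ acts on the conics by independent M\"obius transformations, and a reflection interchanges them. Any two null planes from different conics can be written as $\langle k,l\rangle$ and $\langle k,m\rangle$ with $l\cdot m=1$. In the basis $l,m$ of $k^\perp/k$ we have $2h_k(l,m)=\tr h_k=0$, and hence
$$
\tr h_k^2=2\,h_k(l,l)\,h_k(m,m)=2f_+(k\wedge l)\,f_-(k\wedge m).
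$$
By (\ref{tr}) one of the two quartics is zero. An admissible equation is therefore determined by the other quartic, up to M\"obius transformations and scaling. If this quartic also vanishes, the equation is linearisable.

Equations 2--6 are admissible, so each has at most one nonzero quartic at a given point. It suffices to show that they realise all nonzero quartics. For equations 2--5 we evaluate (\ref{f}) on a family of null planes $\langle k,l\rangle$ whose Pl\"ucker coordinates are quadratic in $t$. In the table, unlisted entries of $U$ are zero, and the root multiplicities include $t=\infty$.
\begin{center}
\begin{tabular}{|c|l|l|l|c|c|}\hline
Equation & Point of $X$ & $k$ & $l$ & $f$ & Roots\\ \hline
2 & $U=0$ & $(1,0,0,t)$ & $(0,1,-t,0)$ & $1$ & $4$\\
3 & $u_{14}=1$ & $(1,t,0,0)$ & $(0,0,t,-1)$ & $-t$ & $3,1$\\
4 & $u_{13}=u_{24}=1$ & $(1,0,0,t)$ & $(0,1,-t,0)$ & $t^2$ & $2,2$\\
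5 & $u_{13}=u_{24}=-u_{11}=1$ & $(1,0,-1,t)$ & $(0,1,-t,-1)$ & $1+t^2$ & $2,1,1$\\ \hline
\end{tabular}
\end{center}
The symbol $F^{\alpha\beta}p_\alpha p_\beta$ is $p_1p_3+p_2p_4$ in the first three rows, and $p_1^2+p_2^2+p_1p_3+p_2p_4$ in the last.

For four distinct roots $\lambda_1,\dots,\lambda_4\in\C$ we use the Pfaffian form of equation 6, cf.\ \cite{KS}. Let $L=\operatorname{diag}(\lambda_\alpha)$, and view $\theta=LU-UL$ as a 2-form. Then $F=\frac12\theta\wedge\theta=0$ is an equation of type 6, with
$$
dF(pp)=\theta\wedge Lp\wedge p,\qquad F''(kk,ll)=Lk\wedge k\wedge Ll\wedge l .
$$
Put $y=(1,1,1,1)$ and $z=L^2y$, and choose $U$ with $\theta=y\wedge z$. The vectors $y,Ly,L^2y,L^3y$ form a basis. For $p=\sum_{i=0}^3 q_iL^iy$ the symbol is a nonzero multiple of $q_0q_3-q_1q_2$ plus a quadratic form in $q_1,q_3$, so it is non-degenerate.

The covectors $k=(L-t)^{-1}y$ and $l=(L-t)^{-1}z$ span a null plane. With $\chi(t)=\det(L-t)$,
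$$
F''(kk,ll)=y\wedge k\wedge z\wedge l=\chi(t)^{-1}\,Ly\wedge y\wedge Lz\wedge z .
$$
The Pl\"ucker vector $\chi(t)\,k\wedge l$ is quadratic in $t$, and the value of $f$ on it is a nonzero multiple of $\chi(t)$. Since $\chi$ is not a square, the family is non-constant, so $t$ is a projective coordinate on one of the conics. The quartic has the prescribed roots $\lambda_\alpha$. \qed

\noindent{\bf Remark:} The six equations thus correspond to the six Petrov types of $w$. A labelling by Petrov types, based on symmetry algebras, was given in \cite{KM}. Pairs of binary quartics also occur in \cite{DF}, where they are attached to singular points of $X$.

\subsection{Higher dimensions: proof of Theorem \ref{T2}}

\begin{lemma}\label{sq}
Let $n\ge5$, and let $w$ be the tensor of a normalised admissible equation. Then there is a skew-symmetric operator $J$ such that $J^2$ is scalar and $f(k\wedge l)=(Jk\cdot l)^2$ on $Y$.
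\end{lemma}

\pf We may assume $f\ne0$. For $n\ge5$ the variety $Y$ is the adjoint variety of $\mathfrak{so}(n,\C)$. It is a connected contact manifold of dimension $2n-7\ge3$, see e.g.\ \cite{Bea}. Its contact hyperplane at $\Pi$ is $\operatorname{Hom}(\Pi,\Pi^\perp/\Pi)$.

\medskip
\noindent{\it Step 1: at every zero of $f$, the differential $df$ vanishes on the contact hyperplane.}
Let $\Pi=\langle k,l\rangle$ be a zero of $f$. Then $s=A=0$ and $a,b\in\Pi^\perp$. By (\ref{main}) the quadratic form $\Phi(k,l,\cdot)$ vanishes on the null cone. So there is a constant $\nu$ such that, for all $p\in\C^n$,
$$
(a\cdot p)(b\cdot p)-(l\cdot p)\,h_k(b,p)-(k\cdot p)\,h_l(a,p)+\tfrac12(k\cdot p)(l\cdot p)\tr(h_kh_l)=\nu\,p^2 .
$$
Differentiate this in $p$ in the direction $k$. On the left only the third term contributes, and we get $a\cdot b=-2\nu$. On the other hand, restriction to $\Pi^\perp$ gives $(a\cdot p)(b\cdot p)=\nu p^2$ on the non-degenerate space $\Pi^\perp/\Pi$. Taking the trace yields $a\cdot b=(n-4)\nu$. Hence $\nu=0$, and $a$ or $b$ lies in $\Pi$.

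Consider the linear map $\Pi\to\Pi^\perp/\Pi$ given by $v\mapsto w(k,l,v,\cdot)$. Up to a factor it is independent of the basis $k,l$. It sends $k$ to $a$ and $l$ to $-b$. We have shown that it kills a member of every basis of $\Pi$, so it is zero. The derivative of $f$ along $k\mapsto e$, $l\mapsto e'$, with $e,e'\in\Pi^\perp$, is therefore $2w(k,l,e,l)+2w(k,l,k,e')=0$.

\medskip
\noindent{\it Step 2: $f$ is a square.}
Suppose the divisor of $f$ had a component of multiplicity one. At its generic point $df\neq0$, so by Step 1 it would be an integral hypersurface of the contact distribution. This is impossible. Hence all multiplicities are at least two. We now use the standard description of the Picard group of $Y$.
\begin{itemize}
\item For $n=5$, $Y=\mathbb P^3$ and the divisor has degree $4$.
\item For $n=6$, $Y$ is the incidence variety in $\mathbb P^3\times\mathbb P^{3*}$. The divisor has bidegree $(2,2)$, and its components have non-negative bidegrees.
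\item For $n\ge7$, the Picard group is generated by $\mathcal O_Y(1)$ and the divisor has degree $2$.
\end{itemize}
In each case all multiplicities must be even. The Picard group is torsion-free, so $f$ is the square of a section of $\mathcal O_Y(1)$. By the Borel-Weil theorem this section is given by a skew form $Jk\cdot l$.

\medskip
\noindent{\it Step 3: $J^2$ is scalar.}
There is an algebraic curvature tensor $R$ with $R(k,l,k,l)=(Jk\cdot l)^2$ for all $k,l$. Since $f$ determines $w$, we have $w=R-B\wedge\delta$ for some $B$. Let $k$ be null and put $v=Jk\in k^\perp$. By (\ref{KN}), $h_k$ acts on $k^\perp/k$ as $v\otimes v$ minus a scalar. This scalar is $v^2/(n-2)$, because $\tr h_k=0$. Hence
$$
\tr h_k^2=\frac{n-3}{n-2}\,(v^2)^2 .
$$
By (\ref{tr}), the quadratic form $k\cdot J^2k=-v^2$ vanishes on the null cone. So $J^2$ is scalar. \qed

We now prove the theorem. The implication $(b)\Rightarrow(a)$ is trivial, and $(a)\Rightarrow(b)$ follows from Propositions \ref{P1} and \ref{P2}.

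\medskip
\noindent{\bf Implication $(c)\Rightarrow(a)$.}
For (\ref{CY}), the class $[g]$ contains the metric $u_{x^iy^j}dx^idy^j$. It is Ricci-flat by the usual formula for the Ricci form of a K\"ahler metric.

For (\ref{NK}) put $\partial_i=\partial/\partial y^i$, $\partial^i=\omega^{ij}\partial_j$ and $H^{ij}=\partial^i\partial^ju$. The only non-constant entries of $F^{\alpha\beta}$ are $F^{y^iy^j}=H^{ij}$, and the canonical metric is
$$
g=2\,dx^idy^i-H^{ij}dx^idx^j+\textstyle\sum(dz^j)^2 .
$$
Modulo the span of the tensors $dx^m\otimes dx^q$ we have
$$
\nabla^2x^i\equiv\nabla^2z^j\equiv0,\qquad
\nabla^2y^i\equiv\tfrac12\bigl(dH^{im}\otimes dx^m+dx^m\otimes dH^{im}\bigr).
$$
The covectors $dx^m$ are null and mutually orthogonal. By (\ref{Bo}), the only components of $\Ric^{\alpha\beta}$ that can be nonzero are therefore
$$
2\Ric^{y^iy^j}=F^{\alpha\beta}\partial_\alpha\partial_\beta H^{ij}-\partial_qH^{im}\,\partial_mH^{jq}.
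$$
Skew-symmetry of $\omega$ gives $-\partial_qH^{im}\,\partial_mH^{jq}=\partial^iH^{mq}\,\partial^ju_{y^my^q}$. The right-hand side thus equals $\partial^i\partial^j\bigl(F(U)\bigr)$, which vanishes on solutions. For $n=4r$ this is the calculation of \cite{Dun}.

\medskip
\noindent{\bf Implication $(a)\Rightarrow(c)$.}
Take $J$ from Lemma \ref{sq}.

Suppose first that $J^2\ne0$. We rescale so that $J^2=1$. The eigenspaces of $J$ are then complementary null subspaces. So $n$ is even, and $J$ is unique up to $\mathbf O(n,\C)$. Consider (\ref{CY}) at a point where $u_{x^iy^j}=\delta_{ij}$, and write $k=(k_x,k_y)$. The symbol is $k_x\cdot k_y$. On a null plane $k_x\cdot l_y=-l_x\cdot k_y$, and
$$
f=-(k_x\cdot l_y)(l_x\cdot k_y)=\tfrac14\,(k_x\cdot l_y-l_x\cdot k_y)^2 .
$$
This is the square of a non-degenerate skew form, so (\ref{CY}) realises this case.

Suppose next that $J^2=0$. The image $N$ of $J$ is a null subspace of even dimension $2r\le n/2$, and the kernel of $J$ is $N^\perp$. Thus $J$ amounts to a symplectic form on $\C^n/N^\perp\simeq N^*$. By Witt's theorem, $r$ determines $J$ up to $\mathbf O(n,\C)$. Equation (\ref{NK}) has $f=(\omega^{ij}k_{y^i}l_{y^j})^2$, so it realises this case.

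The models are admissible, so Proposition \ref{P3} gives $(c)$. Finally, $f$ determines the skew form up to sign, so its rank is an invariant. It equals $2r$ at every point of (\ref{NK}). It equals $n$ at every point of (\ref{CY}), which is homogeneous under the first two maps (\ref{Sp}). Hence the equations are pairwise non-equivalent. \qed

\subsection{General second-order equations: proof of Theorem \ref{T3}}

Fix a 1-jet $(x_0,u_0,p_0)$ and substitute $u(x_0+\kappa x)=u_0+\kappa\,p_0\cdot x+\kappa^2v(x)$ into (\ref{G}). We obtain
$$
F\bigl(x_0+\kappa x,\ u_0+\kappa\,p_0\cdot x+\kappa^2v,\ p_0+\kappa Dv,\ D^2v\bigr)=0 .
$$
For $\kappa\neq0$ this equation is point equivalent to (\ref{G}), and so it is admissible. For $\kappa=0$ it is the frozen equation $F(x_0,u_0,p_0,D^2v)=0$.

Near any point of the frozen equation, the family has an evolutionary form holomorphic in $\kappa$. The functions of Section \ref{sec:adm}, whose vanishing expresses admissibility, are then holomorphic in $\kappa$. They vanish for $\kappa\ne0$, hence also for $\kappa=0$. So the frozen equation is admissible. The classification in the two preceding sections used only admissibility, and therefore applies to it.

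In particular, for each 1-jet the combinations of minors vanishing on the frozen equation form a one-dimensional space. This space is the kernel of a linear system depending holomorphically on the 1-jet, so it has a local holomorphic generator. Thus (\ref{G}) is of Monge-Amp\`ere type. \qed

\subsection{Linearisability and real forms: proof of Theorem \ref{T4}}

(i) A linear equation (\ref{H}) has flat $[g]$. Conversely, if $[g]$ is flat on every solution, the equation is admissible and we can normalise it. Suppose $w\neq0$, and choose a null plane $\langle k,l\rangle$ with $A\ne0$. On a formal solution $u=\epsilon e^{k\cdot x}+\dots$ the canonical metric is Ricci-flat and equals $\delta-\epsilon h_ke^{k\cdot x}+\dots$. Its linearised curvature, evaluated on $(q,l,q,l)$, is $\pm\frac12A\,(k\cdot q)^2e^{k\cdot x}$. So the Weyl tensor is nonzero, a contradiction. Hence $w=0$, and Proposition \ref{P3} applies.

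(ii) The functions of Section \ref{sec:adm} vanish for real arguments, hence identically. So the complexified equation is admissible. We can normalise over $\R$, with $\delta$ replaced by the flat metric of the given signature, and then $w$ is real. By Proposition \ref{P3}, two such real equations with the same $w$ coincide.

For $n=4$ and Lorentzian signature, complex conjugation interchanges $f_+$ and $f_-$. One of them vanishes, so $w=0$.

For $n\ge5$, reality of $f$ forces the operator of Lemma \ref{sq} to be real or purely imaginary. Thus $f=\pm(Jk\cdot l)^2$ with $J$ real and $J^2=\lambda\in\R$. If $\lambda>0$, the signature is neutral. If $\lambda<0$, both indices of the signature are even. If $\lambda=0$, the image of $J$ is a real null subspace of even dimension.

In Lorentzian signature this leaves only $J=0$. In Riemannian signature, either $J=0$ or $J$ is a multiple of an orthogonal complex structure. In the latter case $w$ is unique up to $\mathbf O(n,\R)$ and a real factor. Positive factors come from scalings of $x$, and the factor $-1$ comes from $u\mapsto-u$. So there is at most one non-linearisable equation, and none for odd $n$. For even $n$, the equation $\det(u_{z^i\bar z^j})=1$ is elliptic at $u_{z^i\bar z^j}=\delta_{ij}$ and complexifies to (\ref{CY}). It is therefore that equation. \qed

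\end{document}
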